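\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\scrr}{{\mathcal R}}
\newcommand{\scrs}{{\mathcal S}}
\newcommand{\scrd}{{\mathcal D}}
\newcommand{\scrt}{{\mathcal T}}
\newcommand{\scrl}{{\mathcal L}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Flexible circuits with at most $d+8$ vertices in the $d$-dimensional rigidity matroid\footnote{MSC: 52C25 (primary) and 05B35 (secondary). Key-words and phrases: rigidity matroid, flexible circuit, stress matrix, symmetric tensor matroid.}}
\author{Claude}
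\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rigidity of a generic bar-joint framework in $\R^d$ is governed by the rigidity matroid $\scrr_d$. When $d\geq 3$ this matroid has circuits which are not rigid. Grasegger, Guler, Jackson and Nixon determined those with at most $d+6$ vertices. We determine those with at most $d+8$ vertices. In particular, the only $d$-connected examples in this range are $K_{6,6}$ and its iterated cones. We deduce a combinatorial characterisation of rigidity for graphs with at most $d+8$ vertices, and Graver's maximality conjecture for at most $d+7$ vertices. The main step applies to circuits of every size: the generic stress matrix of a $d$-connected flexible circuit on $n$ vertices has rank at most $n-d-5$.
\end{abstract}

\section{Introduction}

Place the vertices of a finite simple graph $G=(V,E)$ in $\R^d$ by a map $q$, and regard the edges as bars of fixed length. The resulting \emph{framework} $(G,q)$ is \emph{rigid} if every continuous motion respecting the bar lengths is induced by isometries, and is \emph{flexible} otherwise. Suppose that $q$ is \emph{generic}, meaning that its coordinates are algebraically independent over $\Q$. By a theorem of Asimow and Roth \cite{AR}, rigidity is then decided by the rank of the \emph{rigidity matrix}, the Jacobian at $q$ of the map which records the squared edge lengths.

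The row matroid of this matrix is the \emph{$d$-dimensional rigidity matroid} $\scrr_d(G)$, and we write $r_d(G)$ for its rank. We call $G$ \emph{$\scrr_d$-rigid} if its generic frameworks are rigid. For $|V|\geq d+1$ this means that $r_d(G)=d|V|-\binom{d+1}{2}$. We call $G$ \emph{$\scrr_d$-independent} if $r_d(G)=|E|$, and an \emph{$\scrr_d$-circuit} if $E$ is a circuit of the matroid and $G$ has no isolated vertices. Independent graphs are \emph{$d$-sparse}: each subgraph on $m\geq d+2$ vertices has at most $dm-\binom{d+1}{2}$ edges. The converse holds for $d\leq 2$ \cite{Lam,PG}. For $d\geq 3$ it fails, and the minimal counterexamples are the flexible $\scrr_d$-circuits.

Tay \cite{Tay} gave constructions of flexible circuits. Jord\'an \cite{Jor} characterised the $\scrr_d$-rigid graphs with at most $d+4$ vertices, and Grasegger, Guler, Jackson and Nixon \cite{GGJN} listed the flexible $\scrr_d$-circuits with at most $d+6$ vertices. Jackson and Tanigawa \cite{JT} later described the matroid in the same range by means of its dual. Related results on coning and on very dense graphs appear in \cite{HJNS,HMN}. To our knowledge the list has not been extended beyond $d+6$ vertices. We extend it to $d+8$ vertices, using two families of graphs.

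The family $\scrd_d$ consists of the graphs $(G_1\cup G_2)-F$, where $G_i$ is a complete graph on $n_i\geq d+2$ vertices, $G_1$ and $G_2$ share at most $d-1$ vertices, and $F$ is a set of exactly
\[
\binom{n_1-d}{2}+\binom{n_2-d}{2}-1
\]
edges of $G_1\cup G_2$. A \emph{chain} is a union $G_1\cup G_2\cup G_3$ of three copies of $K_{d+2}$ such that $G_1\cap G_2\cong G_2\cap G_3\cong K_{d-1}$ and $G_1\cap G_3\subseteq G_2$. The family $\scrt_d$ consists of the graphs obtained from a chain by deleting two distinct edges $e\in E(G_1\cap G_2)$ and $f\in E(G_2\cap G_3)$. Finally, for $d\geq 4$, let $K_{6,6}^{(d)}$ be obtained from $K_{6,6}$ by adding $d-4$ vertices, each adjacent to all other vertices.

\begin{theorem}\label{thm:main}
Let $d\geq 3$ and let $G$ be a graph with at most $d+8$ vertices. Then $G$ is a flexible $\scrr_d$-circuit if and only if one of the following holds:
\begin{enumerate}
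\item $G\in\scrd_d$, $G$ is $d$-sparse, and no proper subgraph of $G$ belongs to $\scrd_d\cup\scrt_d$;
\item $G\in\scrt_d$;
\item $d\geq 4$ and $G\cong K_{6,6}^{(d)}$.
\end{enumerate}
\end{theorem}

The graphs in (b) and (c) have exactly $d+8$ vertices. Thus every flexible circuit on $d+7$ vertices is obtained by deleting edges from two complete graphs, each with $d+2$, $d+3$ or $d+4$ vertices, which share $d-3$, $d-2$ or $d-1$ vertices. This confirms a suggestion in \cite[Section 4.3]{GGJN}. The circuits $K_{6,6}^{(d)}$ were noted there as a reason to expect difficulty at $d+8$ vertices. Theorem \ref{thm:main} shows that they are the only $d$-connected examples of that size. It also gives the following test for rigidity.

\begin{cor}\label{cor:rigid}
Let $d\geq 3$ and let $G$ have $n$ vertices, where $d+1\leq n\leq d+8$. Then $G$ is $\scrr_d$-rigid if and only if it has a $d$-sparse spanning subgraph with $dn-\binom{d+1}{2}$ edges which contains no member of $\scrd_d\cup\scrt_d$ and, when $d\geq4$, no copy of $K_{6,6}^{(d)}$.
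\end{cor}

An \emph{abstract $d$-rigidity matroid} on $K_n$ is a matroid on $E(K_n)$ of rank $dn-\binom{d+1}{2}$ in which every copy of $K_{d+2}$ is a circuit \cite{Gr,Ng}. Graver \cite{Gr} conjectured that $\scrr_d(K_n)$ is the unique maximal such matroid. Jackson and Tanigawa \cite{JT} proved this for $n\leq d+6$.

\begin{cor}\label{cor:max}
Let $d\geq 3$ and $d+1\leq n\leq d+7$. Then every set which is independent in some abstract $d$-rigidity matroid on $K_n$ is independent in $\scrr_d(K_n)$.
\end{cor}

Here $d+7$ cannot be replaced by $d+8$, since the $\scrr_4$-circuit $K_{6,6}$ is independent in Whiteley's cofactor matroid for $d=4$, see \cite{W}.

The main step towards Theorem \ref{thm:main} needs no bound on the number of vertices. A generic framework of a circuit has a unique row dependence $\omega$ in its rigidity matrix, up to scaling. Its \emph{stress matrix} is the Laplacian of the circuit with edge weights $\omega$, and has rank at most $|V|-d-1$.

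\begin{theorem}\label{thm:stress}
Let $G$ be a $d$-connected flexible $\scrr_d$-circuit on $n$ vertices. Then the stress matrix of a generic framework of $G$ has rank at most $n-d-5$.
\end{theorem}

Like Jackson and Tanigawa, we use the representation of the dual of $\scrr_d$ found by Brakensiek, Dhar, Gao, Gopi and Larson \cite{BDGGL}. In place of the inductive graph operations of \cite{GGJN,JT}, we differentiate a dependence in this representation. Differentiating at a generic point to study the kernel of a stress matrix is an idea from global rigidity \cite{Con,GHT,Gar}, and Lemma \ref{lem:diff}(a) below is a version of it; see also \cite{CGT}. The count in Claim \ref{cla:exists} is modelled on Castelnuovo's classical bound for the number of quadrics containing a variety.

The two theorems and their corollaries are proved in Section \ref{sec:main}.

\section{Preliminary Lemmas}

Fix $d\geq 3$. Unless another matroid is named, the words rigid, independent and circuit, when applied to graphs, refer to $\scrr_d$. The \emph{nullity} of $G=(V,E)$ is $|E|-r_d(G)$. We write $K(X)$ for the complete graph on $X$, and $\cl(G)$ for the closure of $G$ in $\scrr_d(K(V))$. We use the following standard facts, see \cite[Section 11.1]{W}.

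\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item Adding a vertex of degree $d$ preserves both independence and rigidity. Every circuit has minimum degree at least $d+1$.
\item A rigid graph with at least $d+1$ vertices is $d$-connected.
\item The union of two rigid graphs with at least $d$ common vertices is rigid.
\item The union of two independent graphs whose intersection is complete is independent.
\end{enumerate}
\end{lemma}

We next describe the dual matroid. For column vectors $x,y$ put $x\cdot y=xy^T+yx^T$, and for subspaces $U,U'$ let $U\cdot U'$ be the span of the products $x\cdot y$ with $x\in U$ and $y\in U'$. We identify symmetric matrices with symmetric bilinear forms and give matrices the trace inner product.

Let $|V|=d+t+1$ with $t\geq1$, and let $P$ be a generic $V\times t$ matrix with rows $p_v^T$. Any $t$ of the vectors $p_v$ are linearly independent. For $S\subseteq V$, let $U_S$ be the span of $\{p_v:v\in S\}$. The \emph{symmetric tensor matroid} $\scrs_t$ is the matroid on the edges of $K(V)$ represented by $uv\mapsto p_u\cdot p_v$. For an edge set $F$, let $\R^F$ be the space of symmetric $V\times V$ matrices supported on $F$. These matrices have zero diagonal, and the span of $F$ in our representation is $P^T\R^FP$. A \emph{dependency} of $F$ is a matrix $B\in\R^F$ with $P^TBP=0$.

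\begin{lemma}[\cite{BDGGL}, see also {\cite[Theorem 1.1]{JT}}]\label{lem:dual}
The matroid $\scrs_t$ is the dual of $\scrr_d(K(V))$.
\end{lemma}

Let $H$ be the complement of $G=(V,E)$, which we identify with its edge set. Lemma \ref{lem:dual} has the following consequences.
\begin{itemize}
\item The nullity of $G$ is the codimension of $P^T\R^HP$ in the space of symmetric $t\times t$ matrices. An edge $uv$ of $G$ lies in a circuit of $G$ if and only if $p_u\cdot p_v\notin P^T\R^HP$.
\item An edge of $H$ lies in $\cl(G)$ if and only if every dependency of $H$ vanishes on it. In particular, $G$ is flexible if and only if $H$ is dependent in $\scrs_t$.
\item If $G$ is a circuit, then there is a nonzero symmetric form $Q$ on $\R^t$, unique up to scaling, such that
\begin{equation}\label{eq:Q}
P^T\R^HP=Q^\perp\qquad\text{and}\qquad H=\{uv:Q(p_u,p_v)=0\}.
\end{equation}
In this case $H$ has maximum degree at most $t-1$, and no $p_v$ lies in $\ker Q$.
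\end{itemize}

The rank of $Q$ equals the rank of the stress matrix of $G$. Indeed, if the columns of $P'$ form a basis for the affine dependences of a generic realisation, then the stress matrix has the form $P'Q'P'^T$ and vanishes on $H$. Scaling the rows of $P'$ and changing the basis, both generically, turns $P'$ into a generic matrix without changing the rank of $Q'$.

We will twice use \emph{adapted coordinates}. Suppose that $g$ is invertible and that certain entries of $Pg$ are zero. Replace all its other entries by algebraically independent numbers. The new matrix still represents $\scrs_t$, since it is a specialisation of $P$ and specialises to $Pg$.

\begin{lemma}\label{lem:families}
\begin{enumerate}
\item If two complete graphs on $n_1,n_2\geq d+2$ vertices share at most $d-1$ vertices, then their union has nullity $\binom{n_1-d}{2}+\binom{n_2-d}{2}$. In particular, every member of $\scrd_d$ is dependent.
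\item A chain has nullity three. A graph obtained by deleting two edges from a chain is a circuit if and only if it belongs to $\scrt_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend the intersection to a base of each complete graph. The union of these bases is a base of the union by Lemma \ref{lem:standard}(d), and $K_m$ has nullity $\binom{m-d}{2}$.

(b) Let $\Gamma=G_1\cup G_2\cup G_3$ be a chain, so that $t=7$. Call a vertex or edge \emph{private} if it lies in only one $G_i$. Each $G_i$ has at least three private edges. Deleting one from each $G_i$ leaves a base of $\Gamma$ by Lemma \ref{lem:standard}(d), so $\Gamma$ has nullity three.

Let $\xi_i\neq0$ be orthogonal to the six vectors $p_v$ with $v\notin V(G_i)$. Then $x^i=P\xi_i$ has support $V(G_i)$. The $\xi_i$ are linearly independent because $G_1$ and $G_3$ have private vertices. Hence the three forms $\xi_i\xi_i^T$ span the annihilator of the complement of $\Gamma$, and in adapted coordinates the nonzero entries of $x^1,x^2,x^3$ are algebraically independent. For distinct edges $e,f,g$, the graph $\Gamma-\{e,f,g\}$ is independent exactly when the matrix $(x^i_ux^i_v)$, indexed by $i$ and by $uv\in\{e,f,g\}$, is nonsingular. The nonzero terms of its determinant are distinct monomials. So it is nonsingular exactly when $e,f,g$ can be assigned to distinct graphs $G_i$ containing them.

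The dependent graph $\Gamma-\{e,f\}$ is a circuit if and only if such an assignment exists for every $g$. It does if $e\in E(G_1\cap G_2)$ and $f\in E(G_2\cap G_3)$. Conversely, private choices of $g$ show that neither $e$ nor $f$ is private, so both lie in $G_2$, and that one can be assigned to $G_1$ and the other to $G_3$.
\end{proof}

A matrix whose entries are rational functions of $P$ has constant rank near $P$, provided that $P$ is generic over the field of coefficients. We use a dot for the derivative along a line $P+\varepsilon\dot P$. Recall that if a smooth family of matrices $M$ has constant rank, then each vector in $\ker M$ extends to a smooth family of kernel vectors, and hence
\begin{equation}\label{eq:const}
\dot M(\ker M)\subseteq\im M.
\end{equation}

\begin{lemma}\label{lem:diff}
Let $\scrl$ be a linear space of symmetric $m\times m$ matrices, and let $P$ be an $m\times t$ matrix which is generic over a field of definition of $\scrl$. Suppose that $P^T\scrl P=Q^\perp$ for some $Q\neq0$, and put $L=\ker Q$.
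\begin{enumerate}
\item If $B\in\scrl$ and $P^TBP\in L\cdot L$, then $BPQ=0$.
\item If $L=0$, then $B\mapsto P^TBP$ is injective on $\scrl$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may take $Q$ to be a rational function of $P$. Differentiating the identity $\langle B,PQP^T\rangle=0$, with $B$ fixed, gives
\[
2\langle BPQ,\dot P\rangle+\langle P^TBP,\dot Q\rangle=0.
\]
The second term is zero because $\dot Q$ vanishes on $L\times L$ by \eqref{eq:const}. As $\dot P$ is arbitrary, $BPQ=0$. This argument also applies at all points near $P$.

(b) Let $B$ lie in the kernel, and extend it to a smooth family of kernel elements near $P$. By (a), $BP=0$ throughout this family, so $\dot BP+B\dot P=0$. Then $P^T\dot BP=-P^TB\dot P=0$, and (a) gives $\dot BP=0$. Thus $B\dot P=0$ for all $\dot P$, and $B=0$.
\end{proof}

Our main tool describes the minimal dependencies of $H$. Let $G$ be a flexible circuit, let $Q$ be as in \eqref{eq:Q}, and put $L=\ker Q$. Let $C\subseteq H$ be a circuit of $\scrs_t$, and let $B$ be its dependency, scaled so that a fixed entry equals one. Then $B$ is a rational function of $P$ and has support $C$. Put
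\begin{gather*}
X=\im(BP),\qquad Y=\im B,\qquad J=\im(P^TB),\qquad j=\dim X=\dim J,\\
D=\{B'\in\R^C: w^TB'w=0\text{ for all }w\in\ker B\}.
\end{gather*}

\begin{lemma}\label{lem:structure}
With this notation the following hold.
\begin{enumerate}
\item $J\subseteq L$, and row $v$ of $BP$ is nonzero for every $v\in V(C)$.
\item $D$ consists of the matrices $\lambda B+\dot B$, where $\lambda\in\R$ and $\dot P$ is arbitrary. Moreover $P^TDP=J\cdot\R^t$ and $\dim D=jt-\binom j2+1$.
\item $B(X^\perp)=X$ and $\rank B=2j$.
\item If $y\in\R^V$ is supported on $N_H(u)$ for some $u$, and $P^Ty\in J$, then $y\in Y$.
\item If $Bx$ is supported on $N_C(u)$ and $Q(p_u,p_u)\neq0$, then $x^TBx=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lemma \ref{lem:diff}(a), with $\scrl=\R^H$, gives $BPQ=0$. Row $v$ of $BP$ is a nontrivial combination of at most $t-1$ rows of $P$.

(b) We have $B\in D$, and $\dot B\in D$ by \eqref{eq:const}. Differentiating $P^TBP=0$ in the direction $\dot P=w\eta^T$ gives
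\begin{equation}\label{eq:Bdot}
P^T\dot BP=-(P^TBw)\cdot\eta.
\end{equation}
So the matrices $P^T\dot BP$ fill $J\cdot\R^t$, which has dimension $jt-\binom j2$. On the other hand, $P\xi\in\ker B$ for all $\xi\in J^\perp$. Hence for $B'\in D$ the form $P^TB'P$ vanishes on $J^\perp$, and so belongs to $J\cdot\R^t$. Since the kernel of $B'\mapsto P^TB'P$ on $\R^C$ is spanned by $B$, all three assertions follow.

(c) Since $\im P\subseteq X^\perp$, we have $X\subseteq B(X^\perp)$. Let $w\in X^\perp$, so that $P^TBw=0$. By (a) we may choose a nonzero $\xi\in J^\perp=\ker(BP)$. Take $\dot P=w\xi^T$. By \eqref{eq:Bdot}, $\dot B$ is a dependency of $C$, and it is zero because one entry of $B$ is constant. The derivative of $BP$ is therefore $Bw\xi^T$. Applying \eqref{eq:const} to $BP$ and $\xi$ gives $Bw\in X$. Thus $B(X^\perp)=X$. As $\ker B\subseteq X^\perp$, comparing dimensions gives $\rank B-j=j$.

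(d) Put $S=N_H(u)$. The nonzero functional $Q(p_u,\cdot)$ vanishes on $U_S+J$, so there is a vector $\eta\notin U_S+J$. Let $w\in\ker B$. Along the line $P+\varepsilon w\eta^T$, both $B$ and $J$ are constant. Apply \eqref{eq:const} to the map $\R^S\to\R^t/J$ induced by $P^T$. Since $y$ is in its kernel, we obtain $(w^Ty)\eta\in U_S+J$. Hence $w^Ty=0$, and $y\in(\ker B)^\perp=Y$.

(e) Put $y=Bx$ and $B'=e_u\cdot y$, where $e_u$ is a standard basis vector of $\R^V$. Then $B'\in D$. By (b) there is a smooth curve of matrices of constant rank in $\R^C$ which passes through $B$ with derivative $B'$. Let $B''\in\R^C$ be its second derivative. Extend $w\in\ker B$ to a smooth family of kernel vectors along this curve. Differentiating once gives $B\dot w=-B'w=-w_uy$. Differentiating twice and multiplying by $w^T$ gives
\[
w^TB''w=-2w^TB'\dot w=-2w_u\,x^TB\dot w=2w_u^2\,x^TBx.
\]
By (a) we can write $Q=\sum_i\pm\xi_i\xi_i^T$ with $\xi_i\in J^\perp$. Take $w=P\xi_i$ and sum with these signs. The result is
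\[
0=\langle B'',PQP^T\rangle=2Q(p_u,p_u)\,x^TBx.\qedhere
\]
\end{proof}

The last two lemmas will be used when $Q$ has small rank. Put $r=\rank Q$ and $k=\dim L=t-r$, and let $\bar p_v$ be the image of $p_v$ in $\R^t/L\cong\R^r$. The subspace $L$ is defined over a field of transcendence degree at most $rk$ over $\Q$. After scaling, $Q$ is defined over a field of transcendence degree at most $rk+\binom{r+1}{2}-1$.

\begin{lemma}\label{lem:cost}
Let $L$ be defined over a field $\F$ of transcendence degree at most $c$. Suppose that $V$ is ordered, and that each $\bar p_v$ lies in an algebraic set of codimension at least $c_v$ which is defined over the field generated by $\F$ and the coordinates of the earlier vectors. Then $\sum_vc_v\leq c$.
\end{lemma}

\begin{proof}
Adjoining the vectors $p_v$ to $\F$ in order gives a field of transcendence degree at most $c+\sum_v(t-c_v)$. This field contains the $t|V|$ algebraically independent entries of $P$.
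\end{proof}

We refer to $c_v$ as the \emph{cost} of $v$.

\begin{lemma}\label{lem:C4}
Let $R$ be a graph with no $4$-cycle. If $R$ has minimum degree at least three, then it has at least $15$ edges. If $R$ has minimum degree at least four, then it has at least $26$ edges.
\end{lemma}

\begin{proof}
Let $R$ have $m$ vertices. In the second case, counting paths of length two gives $6m\leq\binom m2$, so $m\geq13$.

In the first case it suffices to show that $m\geq 10$. Suppose that $m\leq9$. Let $v$ have maximum degree $\Delta$, and let $W$ be the set of vertices other than $v$ and its neighbours. Every vertex other than $v$ has at most one neighbour in $N(v)$. So each vertex of $N(v)$ has a neighbour in $W$, one of them has two if $\Delta=3$, and all these neighbours are distinct. Hence $|W|\geq4$. Also $|W|\leq4$, since $m\leq8$ by parity when $\Delta=3$. Now $W$ induces a graph on four vertices with minimum degree at least two, and such a graph contains a $4$-cycle.
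\end{proof}

\section{Main results}\label{sec:main}

We begin with Theorem \ref{thm:stress}, since it is needed for Theorem \ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:stress}}

We use the notation of Lemma \ref{lem:structure}. Since $t=n-d-1$, we must show that $\dim L\geq4$. Suppose instead that $\dim L\leq3$. Then $1\leq j\leq3$ by Lemma \ref{lem:structure}(a). As $G$ is $d$-connected,
\begin{equation}\label{eq:nobiclique}
H\text{ contains no }K_{a,b}\text{ with }a,b\geq1\text{ and }a+b\geq t+2.
\end{equation}

By Lemma \ref{lem:structure}(c) the form $B$ vanishes on $X^\perp$. We can therefore write
\[
B=x_1\cdot y_1+\dots+x_j\cdot y_j,
\]
where $x_1,\dots,x_j$ is a basis of $X$. We have $P^TX=0$. Hence every nonzero vector of $X$ has at least $t+1$ nonzero entries, all in $V(C)$, and the equation $P^TBP=0$ remains true if the vectors $y_i$ are changed.

\smallskip
\noindent\textbf{\boldmath Case 1: $j=1$.}

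Since $B$ has zero diagonal, $x_1$ and $y_1$ have disjoint supports. A vertex in the support of $y_1$ then has degree at least $t+1$ in $H$, which is impossible.

\smallskip
\noindent\textbf{\boldmath Case 2: $j=2$.}

For $v\in V(C)$, the vector $x(v)=(x_1(v),x_2(v))$ is nonzero by Lemma \ref{lem:structure}(a). As $B_{vv}=0$, we have $(y_1(v),y_2(v))=\beta_v(x_2(v),-x_1(v))$ for some $\beta_v\in\R$. Thus
\[
B_{uv}=(\beta_v-\beta_u)\det(x(u),x(v))\qquad\text{for }u,v\in V(C).
\]
Let $V_2$ be a nonempty level set of $\beta$, and put $V_1=V(C)\setminus V_2$. Replacing $\beta$ by the indicator function of $V_2$ gives another nonzero dependency of $C$, which must be a multiple of $B$. So $C$ is bipartite with parts $V_1,V_2$, and after rescaling $x_1$ we have
\begin{equation}\label{eq:det}
B_{uv}=\det(x(u),x(v))\qquad\text{for }u\in V_1,\ v\in V_2.
\end{equation}
Put $a=|V_1|$ and $b=|V_2|$, and assume by symmetry that $a\leq b$. Partition $V(C)$ into $s\geq2$ classes according to the line spanned by $x(v)$. Let the $i$th class have $a_i$ vertices in $V_1$ and $b_i$ in $V_2$. Then $|C|=ab-\sum_ia_ib_i$.

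\begin{claim}\label{cla:params}
$a+b+s=2t+4$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\Phi\subseteq\R^C$ be the set of matrices obtained from \eqref{eq:det} by varying the vectors $x(v)$ while keeping those in each class parallel. This uses $a+b+s$ parameters. The $V_1\times V_2$ block of $B$ has rank two, so its factorisation \eqref{eq:det} is unique up to the free action of $GL_2$ in which $g$ acts as $g$ on $V_1$ and as $g/\det g$ on $V_2$. This action preserves the classes. Hence $\Phi$ has dimension $a+b+s-4$, and the parametrisation has this rank at $B$.

The matrices in $\Phi$ have rank at most $4=\rank B$, so the tangent vectors at $B$ lie in $D$. Lemma \ref{lem:structure}(b) gives $a+b+s-4\leq\dim D=2t$. Conversely, the Zariski closure of $\Phi$ is a cone defined over $\Q$. It therefore contains all multiples of $B(P')$ for $P'$ near $P$, and these form a set of dimension $2t$ by Lemma \ref{lem:structure}(b).
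\end{proof}

Put $h=a+b-t-1$ and $c=\min\{a,h\}$. Each class is contained in the zero set of a nonzero vector of $X$. Together with Claim \ref{cla:params}, this gives
\[
a_i+b_i\leq h,\qquad \sum_i(a_i+b_i-1)=2(h-1),\qquad a\leq t+1.
\]
In particular $h\geq1$. We next show that
\begin{equation}\label{eq:missing}
\sum_ia_ib_i<ch-\binom c2.
\end{equation}
If $h=1$ then the left side is zero and the right side is one. Otherwise put $\theta_i=(a_i+b_i-1)/(h-1)$ and $\varphi(z)=z(h-z)$. Then $0\leq\theta_i\leq1$ and $\sum_i\theta_i=2$. We have $a_ib_i\leq\theta_i\varphi(a_i)$, since this is trivial for $a_i=0$ and is otherwise equivalent to $(a_i-1)(h-a_i-b_i)\geq0$. The concavity of $\varphi$ now gives
\[
\sum_ia_ib_i\leq2\varphi\Big(\frac12\sum_i\theta_ia_i\Big)\leq2\max_{0\leq z\leq a/2}\varphi(z)=ch-\frac{c^2}{2},
\]
and \eqref{eq:missing} follows.

If $b\leq t$, then $c=h$ and $U_{V_1}\cap U_{V_2}$ has dimension $h+1$, so $U_{V_1}\cdot U_{V_2}$ has dimension $ab-\binom{h+1}{2}$. If $b>t$, then $c=a\leq t+1$ and $U_{V_1}\cdot U_{V_2}$ has dimension $at-\binom a2$. In both cases the dimension equals $ab-ch+\binom c2$, which is at most $|C|-1$ by \eqref{eq:missing}. Since $C$ has rank $|C|-1$, it spans $U_{V_1}\cdot U_{V_2}$. As $H$ is closed in $\scrs_t$, it contains all edges between $V_1$ and $V_2$. This contradicts \eqref{eq:nobiclique}, because $h\geq1$.

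\smallskip
\noindent\textbf{\boldmath Case 3: $j=3$.}

Here $J=L$. By Lemma \ref{lem:structure}(c), $B$ induces a nondegenerate form on the six-dimensional space $Z=\R^V/\ker B$, whose dual space is $Y$. Let $z_v$ be the image of $e_v$ in $Z$. Put
\[
D_0=\{B'\in\R^C:\ker B\subseteq\ker B'\},
\]
and regard $D_0$ as a space of symmetric forms on $Z$. By Lemma \ref{lem:structure}(b), the matrices $B'\in\R^C$ with $P^TB'P\in L\cdot L$ form a space of dimension seven. Each row $y$ of such a matrix satisfies $P^Ty\in L$ by Lemma \ref{lem:diff}(a), and so lies in $Y$ by Lemma \ref{lem:structure}(d). Hence
\begin{equation}\label{eq:seven}
\dim D_0\geq7.
\end{equation}

For $u\in V(C)$, let $T_u\subseteq Z$ be the span of $\{z_v:v\notin N_C(u)\}$. Then $z_u\in T_u$, and $B'(z_u,T_u)=0$ for all $B'\in D_0$. The annihilator $Y_u$ of $T_u$ consists of the vectors of $Y$ supported on $N_C(u)$, and it contains row $u$ of every $B'\in D_0$. Since $|N_C(u)|<t$, the map $P^T:Y_u\to L$ is injective. Thus $\dim Y_u\leq3$ and $\dim T_u\geq3$. Call $u$ \emph{full} if equality holds.

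\begin{claim}\label{cla:full}
If $u$ is full, then every form in $D_0$ vanishes on $T_u\times T_u$. If $u$ and $v$ are full, then $\dim(T_u\cap T_v)$ is odd.
\end{claim}

\begin{proof}[Proof of claim]
Let $u$ be full and put $S=N_H(u)$. Then $L=P^TY_u\subseteq U_S$. Suppose that $Q(p_u,p_u)=0$. By genericity this equation holds identically near $P$. If $Q(\eta,U_S)=0$, then replacing $p_u$ by $p_u+\varepsilon\eta$ does not change $Q$, and so $Q(p_u,\eta)=0$. It follows that $p_u\in U_S+L=U_S$. This is impossible because $|S|<t$.

Hence $Q(p_u,p_u)\neq0$. By Lemma \ref{lem:structure}(e), the $B$-orthogonal complement of $T_u$ is totally isotropic. It has dimension three, so it equals $T_u$. Thus no edge of $C$ has both ends outside $N_C(u)$, and the first assertion follows.

The subspace $\Lambda=X^\perp/\ker B$ is also totally isotropic of dimension three. We have $X\cap Y_u=0$, since $P^T$ vanishes on $X$ and is injective on $Y_u$. So $T_u$ is a complement to $\Lambda$ in $Z$, and likewise for $T_v$. Identify $\Lambda$ with the dual of $T_u$ by means of $B$. Then $T_v$ is the graph of a skew-symmetric map $T_u\to\Lambda$. The kernel of this map is $T_u\cap T_v$, and it has odd dimension.
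\end{proof}

\begin{claim}\label{cla:exists}
There is a full vertex.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $\dim Y_u\leq2$ for all $u$. Both $Z$ and $D_0$ are direct sums over the connected components of $C$. Consider a component whose summand in $Z$ has dimension $m$, and note that $m\geq2$. By connectivity we can choose a basis $z_{v_1},\dots,z_{v_m}$ of this summand such that, for $i\geq2$, the vertex $v_i$ has a neighbour $w_i$ in $C$ with $z_{w_i}$ in the span of $z_{v_1},\dots,z_{v_{i-1}}$.

Impose on the corresponding summand of $D_0$ the conditions that rows $v_1,\dots,v_{m-1}$ vanish, in this order. Row $v_1$ gives at most two conditions. For $i\geq2$, once the earlier rows vanish, row $v_i$ lies in $\{y\in Y_{v_i}:y(w_i)=0\}$. This is a proper subspace of $Y_{v_i}$ because $B_{v_iw_i}\neq0$, so row $v_i$ gives at most one further condition. A form satisfying all these conditions is zero, since it also vanishes at $(z_{v_m},z_{v_m})$. Thus the summand of $D_0$ has dimension at most $m$. Adding over the components gives $\dim D_0\leq6$, contrary to \eqref{eq:seven}.
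\end{proof}

Let $u$ be full, and choose three vertices whose vectors form a basis of $Z/T_u$. By Claim \ref{cla:full}, a member of $D_0$ is determined by its rows at these vertices. By \eqref{eq:seven} one of them, say $v$, is full. Since $z_v\in T_v\setminus T_u$, Claim \ref{cla:full} shows that $T_u\cap T_v$ is spanned by a single vector $\zeta$. The five-dimensional space $T=T_u+T_v$ is then the $B$-orthogonal complement of $\zeta$. Choose a vertex $w$ with $z_w\notin T$.

Let $A$ be the annihilator of $D_0$ in the $21$-dimensional space $Z\cdot Z$, so that $\dim A\leq14$. It contains $T_u\cdot T_u+T_v\cdot T_v$, which has dimension $11$. It also contains $z_w\cdot T_w$, which has dimension $\dim T_w\geq3$ and meets $T\cdot T$ trivially. Therefore $w$ is full and
\begin{equation}\label{eq:A}
A\cap(T\cdot T)=T_u\cdot T_u+T_v\cdot T_v.
\end{equation}
By Claim \ref{cla:full} there are nonzero vectors $z\in T_w\cap T_u$ and $z'\in T_w\cap T_v$, and $z\cdot z'\in A$. Neither vector is a multiple of $\zeta$, because $B(z_w,\zeta)\neq0$. Hence $z\cdot z'$ belongs to the left side of \eqref{eq:A} but not to the right side. This contradiction completes the proof.\qed

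\subsection{Proof of Theorem \ref{thm:main}}

We first prove necessity. Let $G$ be a flexible circuit on $n=d+t+1$ vertices, where $t\leq7$, and let $H$ be its complement.

\smallskip
\noindent\textbf{\boldmath Case 1: $G$ is $d$-connected.}

We will show that (c) holds. By Theorem \ref{thm:stress}, $r=\rank Q\leq t-4$. The vectors $\bar p_v\in\R^r$ are nonzero, and $H$ is their orthogonality graph for the nondegenerate form induced by $Q$. Since $H$ is dependent in $\scrs_t$ and has rank $\binom{t+1}{2}-1$, we have $|H|\geq\binom{t+1}{2}$. In particular $r\neq1$. Note also that \eqref{eq:nobiclique} holds.

\smallskip
\noindent\textbf{\boldmath Subcase 1.1: $r=2$.}
Here $t\in\{6,7\}$. Each nontrivial component of $H$ is either a complete graph $K_a$, whose vectors lie on an isotropic line, or a complete bipartite graph $K_{a,b}$, whose vectors lie on two orthogonal lines. In the first case $a\leq t-1$, since the corresponding vectors $p_v$ lie in a hyperplane. In the second case $a+b\leq t+1$ by \eqref{eq:nobiclique}.

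Apply Lemma \ref{lem:cost} over a field of definition of $Q$. A component of the first kind costs $a$, a component of the second kind costs $a+b-1$, and the total cost is at most $2t-2$. The ratio of edges to cost is $5/2$ for $K_6$, at most $16/7$ for $K_{a,b}$ with $a+b=8$, and at most $2$ for all other possible components.

If $t=6$ then $|H|\leq20$, which is too small. Hence $t=7$. Since $12\cdot16/7<28$, some component is $K_6$. The other components have at least $13$ edges and total cost at most six, so they consist of a second $K_6$ and isolated vertices. Thus $d\geq4$ and $G\cong K_{6,6}^{(d)}$.

\smallskip
\noindent\textbf{\boldmath Subcase 1.2: $r=3$.}
Here $t=7$, $k=4$ and $|H|\geq28$. We will derive a contradiction. Lemma \ref{lem:cost} bounds the total cost by $17$ over a field of definition of $Q$, and by $12$ over a field of definition of $L$.

Regard the vectors $\bar p_v$ as points of the projective plane. A point carries at most five vertices and a line carries at most six, since any seven vectors $p_v$ are independent. Let $R$ be the simple graph on the occupied points in which distinct orthogonal points are adjacent. Two distinct points are both orthogonal to only one point, so $R$ has no $4$-cycle. Let the point $x$ carry $m_x+1$ vertices, and put $M=\sum_xm_x$. In each ordering below we first list one representative vertex for each point. The remaining $M$ vertices then cost two each.

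\begin{claim}\label{cla:17}
$|E(R)|+2M\leq17$.
\end{claim}

\begin{proof}[Proof of claim]
Over a field of definition of $Q$, a representative with $i$ earlier neighbours in $R$ costs $\min\{i,2\}$. Order a subgraph of $R$ by repeatedly removing a vertex of minimum degree and placing it last among those remaining. By Lemma \ref{lem:C4}, a subgraph with at most $14$ edges then has cost equal to its number of edges. This proves the claim when $|E(R)|\leq14$.

Otherwise a subgraph with $14$ edges shows that $M\leq1$. As $H$ has maximum degree at most six, $|E(R)|\geq22$. Apply the same procedure to a subgraph with $22$ edges. By Lemma \ref{lem:C4}, each removed vertex has degree at most three, and degree three occurs only while at least $15$ edges remain. This happens at most three times, so the cost is at least $19$, a contradiction.
\end{proof}

Let $\Pi$ be the set of points $x$ with $m_x\geq1$. For $x\in\Pi$, let $b_x+2$ be the number of occupied points on the polar line $x^\perp$. We allow $b_x$ to be negative.

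\begin{claim}\label{cla:12}
$\sum_{x\in\Pi}(2m_x+b_x)\leq12$.
\end{claim}

\begin{proof}[Proof of claim]
Work over a field of definition of $L$. We have $2M\leq12$, so there are at most six lines $x^\perp$ with $x\in\Pi$. Given a nonempty set of occupied points, call one of these lines \emph{rich} if it contains at least three points of the set. Some point of the set lies on at most two rich lines. For otherwise a rich line would have three points, each on two further rich lines, and this would give seven lines.

Place such a point last, and repeat with the remaining points. In the resulting order, each point lies on at most two of our lines which contain two earlier points, and we can take the number of these lines as its cost. The line $x^\perp$ contributes $\max\{b_x,0\}$ in total, and the claim follows.
\end{proof}

For $x\in\Pi$ put $\sigma_x=\sum_{y\in N_R(x)}m_y$. Let $\iota_x=1$ if $x\in x^\perp$, and $\iota_x=0$ otherwise. The line $x^\perp$ carries $b_x+2+\sigma_x+\iota_xm_x\leq6$ vertices. Using this when $\iota_x=1$, and \eqref{eq:nobiclique} when $\iota_x=0$, we get
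\begin{equation}\label{eq:line}
b_x+\sigma_x\leq5-m_x-\iota_x.
\end{equation}
(If $x^\perp$ carries no vertices, then \eqref{eq:line} holds because $m_x\leq 4$.) Define
\[
h_x=m_xb_x+\tfrac12m_x\sigma_x+\iota_x\binom{m_x}{2},\qquad s_x=2m_x+b_x-h_x.
\]
The point $x$ has degree $b_x+2-\iota_x$ in $R$, so
\[
|H|=\sum_{xy\in E(R)}(m_x+1)(m_y+1)+\sum_{x\in\Pi}\iota_x\binom{m_x+1}{2}=|E(R)|+2M+\sum_{x\in\Pi}h_x.
\]
Claims \ref{cla:17} and \ref{cla:12} now give
\begin{equation}\label{eq:slack}
\sum_{x\in\Pi}h_x\geq11\qquad\text{and}\qquad\sum_{x\in\Pi}s_x\leq1.
\end{equation}

By \eqref{eq:line} we have $h_x\leq m_x(5-m_x-\iota_x)+\iota_x\binom{m_x}{2}$. So $h_x\leq6$, and $h_x\leq4$ when $m_x=1$. If $m_x=1$ then $s_x=2-\sigma_x/2$. This is nonnegative, since the bounds on the number of vertices at a point and on a line give $\sigma_x\leq4$. If $m_x\geq2$ then \eqref{eq:line} gives
\begin{equation}\label{eq:heavy}
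s_x\geq1+(m_x-2)^2-\iota_x\binom{m_x-1}{2}+\tfrac12(m_x-2)\sigma_x\geq1+\tfrac12(m_x-2)\sigma_x.
\end{equation}

Suppose that $m_x=1$ for all $x\in\Pi$. A line contains at most three points of $\Pi$, so $\sigma_x\leq3$ and $s_x\geq1/2$. Then $|\Pi|\leq2$ and $\sum_xh_x\leq8$, contrary to \eqref{eq:slack}.

Hence $m_x\geq2$ for some $x$. By \eqref{eq:slack} and \eqref{eq:heavy}, $s_x=1$, and every other $y\in\Pi$ has $m_y=1$ and $\sigma_y=4$. Such a point $y$ exists because $h_x\leq6$. It has at most two neighbours in $R$, since $y^\perp$ carries at most six vertices. So $x$ is one of them and $m_x\geq3$. Then $\sigma_x\geq1$, and \eqref{eq:heavy} gives $s_x>1$. This contradiction completes Case 1.

\medskip
\noindent\textbf{\boldmath Case 2: $G$ is not $d$-connected.}

Let $S$ be a smallest separating set, so $|S|\leq d-1$. Partition $V\setminus S$ into nonempty sets $V_1,V_2$ with no edges of $G$ between them. Put $X_i=V_i\cup S$ and $t_i=|X_i|-d-1$, and assume that $t_1\leq t_2$. Then $t_1\geq1$ by Lemma \ref{lem:standard}(a), and
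\begin{equation}\label{eq:ti}
t_1+t_2=t+|S|-d-1\leq t-2\leq5.
\end{equation}

We have $|V_1|=t-t_2$ and $|V_2|=t-t_1$. Choose adapted coordinates in which $U_{V_2}$ is given by the vanishing of the first $t_1$ coordinates, and $U_{V_1}$ by the vanishing of the last $t_2$. Let $p_v^1$ and $p_v^2$ consist of the first $t_1$ and the last $t_2$ coordinates of $p_v$, respectively. Then $p_v^i=0$ for $v\notin X_i$. The vectors $p_v^i$ with $v\in X_i$ form the rows of a matrix $P_i$, and the entries of $P_1$ and $P_2$ together are algebraically independent.

The edges of $H$ between $V_1$ and $V_2$ span $U_{V_1}\cdot U_{V_2}$. This is the space of symmetric matrices whose first $t_1\times t_1$ and last $t_2\times t_2$ diagonal blocks vanish. Hence
\[
Q(p_u,p_v)=Q_1(p_u^1,p_v^1)+Q_2(p_u^2,p_v^2)
\]
for forms $Q_i$ on $\R^{t_i}$. By the minimality of $S$, each $v\in X_i$ is incident with an edge $vw$ of $G[X_i]$ which is not contained in $S$. For this edge,
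\begin{equation}\label{eq:nonzero}
Q_i(p_v^i,p_w^i)=Q(p_v,p_w)\neq0.
\end{equation}

\begin{claim}\label{cla:side}
$K(X_1)\subseteq\cl(G)$.
\end{claim}

\begin{proof}[Proof of claim]
Write $B[X_i]$ for the principal submatrix of $B$ on $X_i$, and put
\[
\scrl=\{B[X_1]:B\in\R^H,\ P_2^TB[X_2]P_2=0\}.
\]
This space is defined over the field generated by the entries of $P_2$, and $P_1^T\scrl P_1=Q_1^\perp$ by \eqref{eq:Q}. Suppose that the claim fails. Then some dependency $B$ of $H$ has $B[X_1]\neq0$, so the map $\scrl\to Q_1^\perp$ is not injective. By Lemma \ref{lem:diff}(b), $Q_1$ is singular. By \eqref{eq:ti} and \eqref{eq:nonzero}, it follows that $t_1=2$, $t_2\leq3$ and $Q_1=\pm\xi\xi^T$, where $\alpha=P_1\xi$ has no zero entries. Moreover $\dim\scrl\geq3$.

All the quadratic forms in $\scrl$ vanish at $\alpha$, which lies on the generic projective line $\im P_1$. A generic line misses the components of codimension at least two of their common complex zero set. So the forms have a common factor which vanishes at $\alpha$. Since $\dim\scrl>1$, this factor is linear and can be taken to be real. Thus $\scrl=\ell\cdot W$ for a nonzero vector $\ell$ with $\ell^T\alpha=0$ and a subspace $W\subseteq\R^{X_1}$ of dimension at least three.

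Let $I$ be the support of $\ell$, and let $I'$ be the union of the supports of the vectors in $W$. Then $|I|\geq2$ and $|I'|\geq3$. These sets are disjoint because the matrices in $\scrl$ have zero diagonal, and $H$ contains all edges between them. For $v\in V_1$ and $w\in X_1$ we have $Q(p_v,p_w)=\pm\alpha_v\alpha_w\neq0$. Hence $I\cup I'\subseteq S$.

Let $\gamma\in\R^{X_1}$ be any vector which agrees with $\alpha$ on $I$. Then $\ell^T\gamma=0$, so the functional $B\mapsto\gamma^TB[X_1]\gamma$ on $\R^H$ factors through $B\mapsto P_2^TB[X_2]P_2$. This gives a symmetric form $Q_\gamma$ on $\R^{t_2}$ with
\[
Q_\gamma(p_u^2,p_v^2)=\alpha_u\gamma_v\qquad\text{for }u\in I,\ v\in I'.
\]
The values $\gamma_v$ for $v\in I'$ are arbitrary, so the vectors $p_v^2$ with $v\in I'$ are linearly independent. Hence $t_2=3$ and these vectors form a basis. Fix distinct $u,u'\in I$ and put $\kappa=p_u^2/\alpha_u-p_{u'}^2/\alpha_{u'}$. Then $\kappa\in\ker Q_\gamma$ for all $\gamma$, while $Q_\gamma(p_u^2,\cdot)$ ranges over all linear functionals. Therefore $\kappa=0$, contrary to the genericity of $P_2$.
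\end{proof}

Put $G'=G[X_2]\cup K(S)$. By Claim \ref{cla:side}, $\cl(G')\subseteq\cl(G)$.

\smallskip
\noindent\textbf{\boldmath Subcase 2.1: $G'$ is rigid.}
Then $G\subseteq K(X_1)\cup K(X_2)\subseteq\cl(G)$. Since $G$ has nullity one, Lemma \ref{lem:families}(a) gives $G\in\scrd_d$. A flexible circuit is $d$-sparse and has no dependent proper subgraph, so (a) holds by Lemma \ref{lem:families}.

\smallskip
\noindent\textbf{\boldmath Subcase 2.2: $G'$ is flexible.}
The form $Q_2$ vanishes on the complement of $G'$ in $K(X_2)$. By \eqref{eq:nonzero} and Lemma \ref{lem:dual}, applied to $X_2$, every vertex of $G'$ lies in a circuit of $G'$. By \eqref{eq:ti}, $|X_2|\leq d+5$. According to \cite[Theorem 1]{GGJN}, a flexible circuit with at most $d+5$ vertices consists of two copies of $K_{d+2}$ sharing $d-1$ vertices, with one common edge deleted. Its closure contains both copies. So every vertex of $X_2$ lies in a maximal clique of $\cl(G')$ with at least $d+2$ vertices.

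As $\cl(G')$ is not complete, there are two distinct such cliques, with vertex sets $X'$ and $X''$. They share at most $d-1$ vertices by Lemma \ref{lem:standard}(c). Hence $|X'|=|X''|=d+2$, $|X'\cap X''|=d-1$ and $X'\cup X''=X_2$. Now \eqref{eq:ti} gives $|X_1|=d+2$ and $|S|=d-1$.

No edge of $G'$ joins $X'\setminus X''$ to $X''\setminus X'$, since Lemma \ref{lem:standard}(a) would then enlarge one of the cliques. We may therefore assume that $S\subseteq X'$. Then $\Gamma=K(X_1)\cup K(X')\cup K(X'')$ is a chain and $G\subseteq\Gamma\subseteq\cl(G)$. By Lemma \ref{lem:families}(b), $G$ omits exactly two edges of $\Gamma$ and belongs to $\scrt_d$. Thus (b) holds, and necessity is proved.

\medskip
It remains to prove sufficiency. The members of $\scrt_d$ are circuits by Lemma \ref{lem:families}(b), and are flexible by Lemma \ref{lem:standard}(b). The graph $K_{6,6}$ is a flexible $\scrr_4$-circuit \cite{BR}. Adding a vertex adjacent to all others turns a flexible $\scrr_d$-circuit into a flexible $\scrr_{d+1}$-circuit \cite{GGJ,Wcone}, so the graphs in (c) are flexible circuits.

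Finally, suppose that $G$ satisfies (a). It contains a circuit $G_0$ by Lemma \ref{lem:families}(a), and $G_0$ is flexible because $G$ is $d$-sparse. The graph $K_{6,6}^{(d)}$ is $d$-connected and has $d+8$ vertices, so it is not a subgraph of $G$. By necessity, $G_0\in\scrd_d\cup\scrt_d$, and hence $G_0=G$.\qed

\subsection{Proof of Corollary \ref{cor:rigid}}

The graph $G$ is rigid if and only if it has an independent spanning subgraph with $dn-\binom{d+1}{2}$ edges. An independent graph is $d$-sparse, and it contains none of the listed graphs since they are all dependent. Conversely, a $d$-sparse graph contains no rigid circuit. If it has at most $d+8$ vertices and contains none of the listed graphs, then it also contains no flexible circuit by Theorem \ref{thm:main}.\qed

\subsection{Proof of Corollary \ref{cor:max}}

Let $\mathcal M$ be an abstract $d$-rigidity matroid on $K_n$. Since each $K_{d+2}$ is a circuit of $\mathcal M$, complete graphs on at most $d+1$ vertices are independent in $\mathcal M$. For the same reason, a complete graph on $m\geq d+2$ vertices is spanned by the edges meeting a fixed set of $d$ of its vertices, and so has rank at most $dm-\binom{d+1}{2}$. Hence every rigid $\scrr_d$-circuit is dependent in $\mathcal M$. Submodularity, applied to the two complete graphs in the definition of $\scrd_d$, shows that every member of $\scrd_d$ is dependent in $\mathcal M$. As $n\leq d+7$, Theorem \ref{thm:main} shows that there are no other $\scrr_d$-circuits.\qed

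\section{Closing Remarks}

\subsection{Three dimensions}

By Theorem \ref{thm:main}, every flexible $\scrr_3$-circuit with at most $11$ vertices has a separating pair. The $2$-sum lemma of \cite{GGJN} then shows that it is built from rigid circuits by $2$-sums, that is, by gluing along an edge and deleting that edge. It is suggested in \cite[Section 4.3]{GGJN} that this remains true for $12$ vertices. We have not settled that case.

\subsection{Larger circuits}

New $d$-connected examples appear at $d+9$ vertices, such as the flexible $\scrr_5$-circuit $K_{7,7}$ \cite{BR}. By Theorem \ref{thm:stress}, every $d$-connected example of that size has a stress matrix of rank at most four. Classifying them is therefore a problem about orthogonality graphs in dimension at most four.

The stress matrix of $K_{6,6}^{(d)}$ has rank $2=n-d-6$, so the bound in Theorem \ref{thm:stress} is within one of being best possible. We do not know whether rank $n-d-5$ can occur.

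\end{document}
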